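\documentclass[10pt]{article}
\usepackage[hmargin=20mm,vmargin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\subsubsection}[runin]{\normalfont\itshape}{\thesubsubsection.}{0.5em}{}[]
\numberwithin{equation}{section}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}

\newcommand{\on}{\operatorname}
\newcommand{\QCoh}{\on{QCoh}}
\newcommand{\IndCoh}{\on{IndCoh}}
\newcommand{\Coh}{\on{Coh}}
\newcommand{\hCoh}{\widehat{\on{Coh}}}
\newcommand{\Perf}{\on{Perf}}
\newcommand{\Fin}{\on{Fin}}
\newcommand{\Ind}{\on{Ind}}
\newcommand{\Pro}{\on{Pro}}
\newcommand{\Mod}{\on{Mod}}
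\newcommand{\Hom}{\on{Hom}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\uHom}{\underline{\on{Hom}}}
\newcommand{\uEnd}{\underline{\on{End}}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Tot}{\on{Tot}}
\newcommand{\gr}{\on{gr}}
\newcommand{\un}{\on{un}}
\newcommand{\res}{\on{res}}
\newcommand{\ind}{\on{ind}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\fil}{\mathrm{fil}}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\grTate}{\mathrm{grTate}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\TT}[1]{\mathbb{T}_{#1}[-1]}
\newcommand{\hT}[1]{\widehat{\mathbb{T}}_{#1}[-1]}
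\newcommand{\tw}[1]{\langle #1\rangle}

\title{Filtered $\cD$-modules and odd tangent bundles of stacks:\\
Koszul duality by weight truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chen's equivalence between filtered $\cD$-modules on a smooth QCA stack and $B\Ga\rtimes\Gm$-equivariant ind-coherent sheaves on its formal odd tangent bundle, including the statements about special and generic fibers, coherent subcategories and functoriality. Over an affine scheme, each side can be rebuilt from the endomorphism algebra of its unit object by truncating weights, and both algebras are the Hodge-filtered de Rham algebra. The construction uses no integral kernel, and it commutes with pullback for formal reasons.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this note is the Koszul duality theorem of Chen \cite[Thm.~1]{Chen}. For a smooth stack $X$, it identifies filtered $\cD$-modules on $X$ (the $\cD$-side) with sheaves on the formal odd tangent bundle $\hT{X}$ which are equivariant for the group $H=B\Ga\rtimes\Gm$ (the $\Omega$-side). Our purpose is to give a simpler proof. When $X=U$ is affine, each side has two distinguished objects. In the table, $z$ is the zero section and a tilde indicates a Rees construction.
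\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}\hline
 & $\Omega$-side & $\cD$-side & endomorphism algebra & preserved by pullback\\ \hline
generator & $z_*\omega_U$ & $\wt\cD_U$ & $\wt\cD_U$ & no\\
unit & $\omega_{\TT{U}}$ & $\wt\cO_U$ & filtered de Rham algebra & yes\\ \hline
\end{tabular}
\end{center}
The proof in \cite{Chen} works with the first row. Since $\wt\cD_U$ is not functorial in $U$, pullbacks must then be compared by a calculation with bimodules. We work with the second row.

\subsubsection{} The unit does not generate, but the grading makes up for this. Call a graded module \emph{locally finite} if its weights are bounded below and its weight components are perfect over $\cO_U$. Such a module is the limit of its weight truncations. Each truncation is built in finitely many steps from twists of the unit. Hence the category of locally finite modules depends only on the endomorphism algebra of the unit, and does so functorially (Proposition \ref{reconstruct}). This gives the equivalence on affine schemes together with all its compatibilities.

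Locally finite objects include the coherent ones, and they are stable under every pullback. For instance, the fiber of $\wt\cD_{\mathbb{A}^1}$ at a point is locally finite but not coherent. The equivalence therefore descends to stacks, where a second application of weight truncation identifies the compact objects.

\subsection{Statement of results}

We work over a field $k$ of characteristic zero. Categories are $\infty$-categories and functors are derived. The letters $X,Y$ denote smooth QCA stacks \cite{DG}, and $U=\Spec A$ denotes a smooth affine scheme.

\subsubsection{} Let $\bfF=\QCoh(\mathbb{A}^1/\Gm)$ be the category of graded $k[t]$-modules, with $t$ of weight $1$, and let $\bfF^\omega$ be its subcategory of compact objects. We put $M\tw{n}_m=M_{m-n}$ and write $M/t$ for the cone of $t:M\tw1\to M$. An $\bfF$-linear category $\bfC$ is enriched in $\bfF$, with $\uHom(M,N)_n=\Hom(M\tw n,N)$. Its \emph{special fiber} and \emph{generic fiber} are the categories of modules in $\bfC$ over $k=k[t]/t$ and over $k[t^{\pm1}]$. Taking either fiber commutes with limits of categories. We write $\QCoh(X)^{\gr}$ for graded sheaves, and $\QCoh(X)^{\fil}=\QCoh(X)\otimes\bfF$.

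\subsubsection{The $\cD$-side.} Let $F\cD(U)$ be the derived category of graded left modules over $\wt\cD_U=\bigoplus_n\cD_U^{\leq n}t^n$. With the usual pullback $f^*$, it is a sheaf on smooth affine schemes for the \'etale topology, hence for the smooth topology. Put
$$F\cD(X)=\lim_{U\to X}F\cD(U).$$
By the sheaf property, one may restrict the limit to smooth maps $U\to X$, or compute it on the \v{C}ech nerve of an atlas. There is a conservative forgetful functor $\res:F\cD(X)\to\QCoh(X)^{\fil}$. We will see that it has a left adjoint $\ind$.

The generic fiber of $F\cD(X)$ is $\cD(X)$. Proposition \ref{descent} identifies the special fiber with $\QCoh(\bT^*_X)^{\Gm}$, where $\bT_X^*=\Spec_X\Sym\cT_X$. The functors to the two fibers are denoted $\un$ and $\gr$. The subcategories $F\cD_c(X)$ and $\cD_c(X)$ of \emph{coherent} objects consist of those with bounded, finitely generated cohomology on smooth affine charts. Side-changing translates all our statements into the right modules of \cite{Chen}.

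\subsubsection{The $\Omega$-side.} The stack $\hT X$ is the completion of $\TT X=\Spec_X\Sym(\Omega^1_X[1])$ along the zero section $z$, where the cotangent complex $\Omega^1_X$ has weight $-1$. For a scheme, completion changes nothing. The group $H$ acts on $\hT X$, naturally in $X$ and fixing the zero section. A map $f:X\to Y$ induces $\wh df:\hT X\to\hT Y$.

The category $\IndCoh(\hT X)$ contains the category $\Coh(\hT X)$ of coherent complexes supported on the zero section. It also contains the larger category $\hCoh(\hT X)$ of \emph{continuous} sheaves of Chen and Dhillon \cite{CD}. These are the bounded objects whose $!$-restriction to each closed substack of $\hT X$ has coherent cohomology sheaves. For either subcategory, a superscript $H$ or $\Gm$ denotes the equivariant objects of $\IndCoh(\hT X)$ whose underlying sheaf lies in it.

Categories of $H$-invariants are linear over graded modules for $\cO(B^2\Ga)=k[u]$, where $u$ has degree $2$ and weight $1$. We make them $\bfF$-linear by the Tate shearing. Thus $t$ acts as $u$, and $G\tw n$ is the twist of $G[-2n]$ by the character of weight $n$. This convention absorbs the unshearing functor in the statement of \cite{Chen}.

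\subsubsection{Renormalization.}\label{ren} The renormalized invariants are $\IndCoh(\hT X)^{\omega H}=\Ind(\Coh(\hT X)^H)$, with generic fiber $\IndCoh(\hT X)^{\grTate}$. Similarly, $\hCoh(\hT X)^{\grTate}$ is the category of compact objects in the generic fiber of $\Ind(\hCoh(\hT X)^H)$.

An equivariant sheaf is regarded as an object of the renormalized category through the restricted Yoneda functor
$$y:\IndCoh(\hT X)^H\longrightarrow\IndCoh(\hT X)^{\omega H},\qquad G\longmapsto\Hom(-,G).$$
Pullback on renormalized categories is the continuous extension of $y\circ\wh df^!$ from compact objects. It is just the ind-extension of $\wh df^!$ whenever that functor preserves coherence. Induction $z_*:\Ind(\Coh(X)^H)\to\IndCoh(\hT X)^{\omega H}$ and proper pushforward $\wh df_*$ are defined by ind-extension. Restriction is the right adjoint of induction.

\begin{introthm}[Koszul duality for stacks, \cite{Chen}]\label{main}
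For a smooth QCA stack $X$ there is a commutative diagram
$$\begin{tikzcd}
\IndCoh(\hT X)^{\grTate}\arrow[d,"\simeq"'] & \IndCoh(\hT X)^{\omega H}\arrow[l]\arrow[r]\arrow[d,"\simeq"',"\kappa"] & \IndCoh(\hT X)^{\Gm}\arrow[d,"\simeq"',"\kappa_0"]\\
\cD(X) & F\cD(X)\arrow[l,"\un"]\arrow[r,"\gr"'] & \QCoh(\bT^*_X)^{\Gm}
\end{tikzcd}$$
in which $\kappa$ is $\bfF$-linear. It restricts to a diagram of full subcategories
$$\begin{tikzcd}
\hCoh(\hT X)^{\grTate}\arrow[d,"\simeq"'] & \hCoh(\hT X)^{H}\arrow[l]\arrow[r]\arrow[d,"\simeq"'] & \hCoh(\hT X)^{\Gm}\arrow[d,"\simeq"']\\
\cD_c(X) & F\cD_c(X)\arrow[l,"\un"]\arrow[r,"\gr"'] & \Coh(\bT^*_X)^{\Gm}.
\end{tikzcd}$$
These equivalences commute with pullback (along any map, in particular a schematic one), with induction and restriction, and with pushforward along proper schematic maps. They preserve singular support.
\end{introthm}

\subsubsection{Comparison with the original proof.} To our knowledge, \cite{Chen} contains the only earlier proof of the full statement. It first develops linear Koszul duality for derived vector bundles, with its functoriality and renormalization. It then presents the $\Omega$-side by a noncommutative mixed de Rham algebra, and constructs deformed Koszul bimodules between this algebra and $\wt\cD$. Pullbacks are compared on these bimodules, and pushforwards are obtained from the Hodge stack.

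None of these steps occurs below, and no result of \cite{Chen} is used. In their place we have Proposition \ref{reconstruct} and the classical calculations in Section \ref{classical}. Linear Koszul duality for $\hT X$ comes out by setting $t=0$. We keep from \cite{BN,Chen} the strategy of descending from schemes, and from \cite{Chen,CD} the idea of testing continuity on an atlas.

\subsubsection{Literature review.} For smooth schemes, duality between $\cD$-modules and modules over the de Rham complex goes back to Kapranov \cite{Ka}, and was developed by Beilinson--Drinfeld \cite{BD} and Positselski \cite{Po}. Its interpretation by loop spaces is due to Ben-Zvi and Nadler \cite{BN}; see also \cite{PT}. Preygel \cite{Pr} treated the $2$-periodic generic fiber for singular schemes, and Erlikhman--Schefers \cite{ES} have extended his equivalence to six-functor formalisms. The special fiber is an instance of the linear Koszul duality of Mirkovi\'c--Riche \cite{MR}, recently generalized by Hisamichi \cite{Hi}.

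The ingredients of our method also have a history. That bounded-below modules over a connected graded algebra are controlled by the endomorphisms of the trivial module is a basic principle of Koszul duality \cite{BGS,Ke}. Weight truncations form a baric structure in the sense of \cite{AT}, and completion along such a structure appears in \cite{HL}. Nuiten \cite{Nu} compares representations of a Lie algebroid with modules over its Chevalley--Eilenberg algebra, whose Hodge filtration is studied in \cite{Fu}. What we add is the use of this principle on both sides at once, so that no functor between them has to be written down.

\subsection{Background and set-up}

We list the standard results on which the proof relies.

\subsubsection{Ind-coherent sheaves.}\label{indcoh} The following can be found in \cite{Ga,GR}. Under $!$-pullback, $\IndCoh$ satisfies descent for the topology generated by smooth surjections and proper surjections. For $g$ proper and schematic, $g_*$ is left adjoint to $g^!$, preserves coherence and satisfies base change. Sheaves on a formal completion are sheaves on the ambient stack with the given support. They inherit a t-structure compatible with filtered colimits.

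The functor $\Upsilon=-\otimes\omega:\QCoh\to\IndCoh$ takes $*$-pullback to $!$-pullback. It is fully faithful on eventually coconnective schemes, and is an equivalence on smooth stacks. On a QCA stack, perfect complexes are compact and $\IndCoh=\Ind(\Coh)$ \cite{DG}. In particular $\QCoh(X)=\Ind(\Perf(X))$.

\subsubsection{The group $H$.}\label{circle} We use the description of the action in \cite[\S\S3--4]{BN}. Representations of $H$ are graded mixed complexes $(W,\epsilon)$. If $W$ has finitely many weights, its $B\Ga$-invariants are $(W[u],d_W+u\epsilon)$. The mixed operator on $\cO(\TT U)=\bigoplus_p\Omega^p_A[p]$ is the de Rham differential.

Let $H$ act on a presentable category $\bfC$, so that $\bfC^H=\Tot(\bfC\otimes\QCoh(H^\bullet))$. Then \emph{the special fiber of $\bfC^H$ is $\bfC^{\Gm}$, and $G\mapsto G/t$ is the forgetful functor}. In particular this functor is conservative. Indeed, $\pi:B\Gm\to BH$ has fiber $B\Ga$, and $\QCoh(B\Ga)$ is the category of $\cO(B\Ga)$-modules. Applying this in each term of the totalization shows that $\bfC^{\Gm}$ is the category of $\pi_*\cO$-modules in $\bfC^H$. Finally $\pi_*\cO=\cO/t$, since $\cO(B\Ga)=k\otimes_{k[u]}k$.

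For the trivial action on $X$, the functor $\Upsilon$ extends to an $\bfF$-linear functor $\Upsilon:\QCoh(X)^{\fil}\to\IndCoh(X)^H$. Its special fiber is an equivalence, by which we identify $\QCoh(X)^{\gr}$ with $\IndCoh(X)^{\Gm}$.

\subsubsection{Complete modules.}\label{complete} An object $M\in\bfF$ is \emph{complete} if $\lim_{n\to-\infty}M_n=0$. Suppose that $M$ is complete and that $M/t$ has weights $\geq a$. Then so does $M$, and $M_n$ is an iterated extension of the $(M/t)_m$ with $a\leq m\leq n$. In particular, a complete object with $M/t=0$ vanishes.

Consider the complete $M$ such that $(M/t)_{-p}$ is concentrated in degree $p$ for all $p$. By a theorem of Beilinson (see \cite[Thm.~5.4]{BMS}), they form an ordinary category. It is equivalent to the category of cochain complexes, by sending $M$ to $H^\bullet(M/t)$ with the Bockstein differential. Over a field this equivalence is monoidal for the completed tensor product. So algebras of this kind are the same as strict dg algebras.

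\subsubsection{Higher algebra.}\label{HA} We need two results of Lurie.
\begin{enumerate}[(a)]
\item Let $\bfC$ be a presentable $\bfF$-linear category with an object $\one$, and let $R=\uEnd(\one)$. There is a continuous $\bfF$-linear functor $-\otimes_R\one:\Mod_R(\bfF)\to\bfC$, natural in the pair $(\bfC,\one)$. It is the counit of the adjunction in \cite[Thm.~4.8.5.11]{HA}.
\item Let $\bfC^\bullet$ be an augmented cosimplicial presentable category. Suppose that $\Phi:\bfC^{-1}\to\bfC^0$ is conservative and preserves totalizations of $\Phi$-split cosimplicial objects. Suppose also that the right adjoints of the cofaces $d^0$ satisfy base change along all structure maps. Then $\bfC^{-1}\simeq\Tot\bfC^\bullet$. This is the dual of \cite[Cor.~4.7.5.3]{HA}.
\end{enumerate}

\subsubsection{Classical calculations.}\label{classical} The Yoneda algebra of $A$ over the exterior algebra $\Omega^\bullet_A$ is $\Sym\cT_U$, and the Yoneda algebra of $A$ over $\Sym\cT_U$ is $\Omega_A^\bullet$. The ring $\wt\cD_U$ is Noetherian of finite global dimension, so $F\cD_c(U)$ consists of the compact objects. The Spencer resolution of $\wt\cO_U=A[t]$ gives $\uHom(\wt\cO_U,\wt\cO_U)=(\Omega^\bullet_A[t],\,t\,d)$, with $\Omega^p_A$ in degree $p$ and weight $-p$.

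\section{Weight truncation and Koszul duality for affine schemes}

In Section \ref{sec trunc} we recover locally finite modules from the endomorphisms of the unit. In Section \ref{sec affine} we apply this to the two sides of Koszul duality.

\subsection{Connected categories}\label{sec trunc}

Let $E$ be an algebra in $\bfF$ with $E_n=0$ for $n<0$.

\begin{lemma}\label{trunc}
If $M$ and $N$ are $E$-modules of weights $>n$ and $\leq n$ respectively, then $\Hom(M,N)=0$. Every module $M$ lies in a functorial triangle $M_{>n}\to M\to M_{\leq n}$ whose outer terms have the indicated weights, and $M=\lim_nM_{\leq n}$. The functor $M\mapsto M_n$ identifies modules of pure weight $n$ with $E_0$-modules.
\end{lemma}
\begin{proof}
The localizing subcategory generated by the $E\tw m$ with $m>n$ consists of modules of weights $>n$. Its right orthogonal is the category of modules of weights $\leq n$. This gives the triangle. If $M$ has weights $>n$, then so does $M_{\leq n}$, which must vanish; this proves the first claim. The limit can be computed weight by weight. Finally, $E\tw n_{\leq n}$ corepresents $M\mapsto M_n$ on modules of pure weight $n$. It is thus a compact generator of that category, with endomorphisms $E_0$.
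\end{proof}

\begin{defn}
An $E$-module is \emph{locally finite} if its weights are bounded below and each weight component is perfect over $E_0$. It is \emph{finite} if in addition its weights are bounded above.

A \emph{connected category} is a pair $(\bfC,\one)$ as in Section \ref{HA}(a), where $\bfC$ is the category of all modules, or of complete modules, over such an algebra $E$, and where $\one/t$ has pure weight $0$ and is free of rank one over $E_0$. We write $\bfC^{\fin}\subset\bfC^{\lf}$ for the finite and locally finite objects. A \emph{morphism} of connected categories is a continuous $\bfF$-linear functor of pairs which preserves the class of locally finite objects of weights $\geq0$.
\end{defn}

Morphisms are not required to come from maps between the algebras $E$. For any algebra $R$ in $\bfF$, let $\Fin(R)\subset\Mod_R(\bfF)$ be the thick subcategory generated by the modules $(R/t)\tw n$.

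\begin{prop}\label{reconstruct}
Let $(\bfC,\one)$ be a connected category and $R=\uEnd(\one)$. There is a fully faithful $\bfF^\omega$-linear functor
$$\tau:\bfC^{\lf}\longrightarrow\Pro(\Fin(R)),$$
natural in $(\bfC,\one)$. Its essential image depends only on $R$. It consists of the towers $\cdots\to N^1\to N^0$ such that the fiber of each map $N^i\to N^{i-1}$ lies in the thick subcategory generated by $(R/t)\tw i$.
\end{prop}
\begin{proof}
By Lemma \ref{trunc}, the thick subcategory generated by $(\one/t)\tw n$ consists of the finite objects of pure weight $n$. Together these generate $\bfC^{\fin}$. The functor $-\otimes_R\one$ is fully faithful on twists of $R$, by the definition of $R$. It therefore gives a natural equivalence $\Fin(R)\simeq\bfC^{\fin}$.

For locally finite $M$, let $\tau M$ be the tower $(M_{\leq n})_{n\geq0}$. If $L$ is finite, then $\Hom(\tau M,L)=\Hom(M,L)$, since $\Hom(M_{>n},L)=0$ for large $n$. Hence
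$$\Hom(\tau M,\tau N)=\lim_n\Hom(M,N_{\leq n})=\Hom(M,N).$$
The tower $\tau M$ has the stated form. Conversely, a tower $(N^i)$ of that form is eventually constant in each weight, and its weights are uniformly bounded below. So its limit $M$ is locally finite. For large $i$, the object $N^i$ has weights $\leq i$ and the fiber of $M\to N^i$ has weights $>i$. Thus $N^i=M_{\leq i}$.

It remains to make $\tau$ linear and natural, with all higher coherences. Consider the arrows $M\to N$ in $\Pro(\bfC^{\lf})$ with $M\in\bfC^{\lf}$ and $N\in\Pro(\bfC^{\fin})$ which induce isomorphisms on $\Hom(-,L)$ for all finite $L$. They form a full subcategory $\Gamma(\bfC)$ of the arrow category, and they are exactly the arrows $M\to\tau M$. Taking the source is an equivalence $\Gamma(\bfC)\simeq\bfC^{\lf}$, and taking the target gives $\tau$. Since $\Gamma(\bfC)$ is thick and stable under twists, it is stable under $\bfF^\omega$. A morphism of connected categories preserves finite objects, because it preserves $\one$. It also takes $M_{>n}$ to an object of weights $>n$. So it preserves $\Gamma$, and $\bfC^{\lf}\leftarrow\Gamma(\bfC)\to\Pro(\bfC^{\fin})$ is a natural diagram of $\bfF^\omega$-linear categories.
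\end{proof}

\subsection{Koszul duality for affine schemes}\label{sec affine}

Consider the following diagram, which is natural in $U$:
\begin{equation}\label{four}
\IndCoh(\TT U)^H\xrightarrow{\ z^!\ }\IndCoh(U)^H\xleftarrow{\ \Upsilon\ }\QCoh(U)^{\fil}\xleftarrow{\ \res\ }F\cD(U).
\end{equation}
We take $\one$ to be the dualizing sheaf in the first two categories, and $\wt\cO_U$ in the last two. A graded sheaf is called locally finite if its weight components are perfect and vanish in sufficiently low weights.

\begin{prop}\label{connected}
The categories in \eqref{four} are connected. The three functors, and all pullback functors, are morphisms. An object $G$ of the first category is locally finite if and only if the graded sheaf $z^!(G/t)$ is.
\end{prop}
\begin{proof}
For the last two categories take $E=A[t]$ and $E=\wt\cD_U$. For the first, put $P=z_*\omega_U$, $E=\uEnd(P)$ and $\rho=\uHom(P,-)$. We have $P[t^{-1}]=0$, since this object vanishes modulo $t$. So $\rho$ takes values in complete $E$-modules. By adjunction,
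$$\rho(G)/t=z^!(G/t)$$
as graded $A$-modules. The right side is continuous in $G$. It is also conservative, as $z$ is a proper surjection.

The unit $N\to\rho(N\otimes_EP)$ is an isomorphism for twists of $E$. By continuity, it is an isomorphism modulo $t$ for all $N$. It is therefore an isomorphism for complete $N$. Since $\rho$ is conservative, it is an equivalence onto complete modules.

By Section \ref{classical}, $E/t=\Sym\cT_U$ with $\cT_U$ in weight $1$. By Section \ref{complete}, $E$ has weights $\geq0$ and $E_0=A$. Also $\rho(\one/t)=A$ in weight $0$, so the category is connected. The same argument applies to $\IndCoh(U)^H$, with $P=\omega_U$ and $E=A[t]$.

By Section \ref{complete} again, $G$ is locally finite of weights $\geq0$ if and only if $z^!(G/t)$ is. In all four categories this condition is thus read off from an underlying graded sheaf whose formation commutes with pullback. The claims about morphisms follow.
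\end{proof}

\begin{prop}\label{derham}
The algebras $\uEnd(\one)$ in $\IndCoh(\TT U)^H$ and in $F\cD(U)$ are isomorphic, naturally in $U$ and compatibly with their maps to $A[t]$.
\end{prop}
\begin{proof}
Let $R$ be either algebra. As an object of $\bfF$ it is $(\Omega^\bullet_A[t],\,t\,d)$, and the product on $H^\bullet(R/t)=\Omega^\bullet_A$ is the exterior product. On the $\Omega$-side this holds because $\Upsilon$ is fully faithful, so that $R$ is the sheared algebra of $B\Ga$-invariants of $\cO(\TT U)$. On the $\cD$-side it is Section \ref{classical}, since $R/t$ is the endomorphism algebra of $A$ over $\Sym\cT_U$.

By Section \ref{complete}, both algebras, as well as $A[t]$, lie in the ordinary category of dg algebras. Both correspond to the de Rham algebra $(\Omega^\bullet_A,d)$. A map of dg algebras out of $(\Omega^\bullet_A,d)$ is determined by its restriction to $A$. All the compatibilities can therefore be checked on functions, where they are clear.
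\end{proof}

\begin{thm}\label{affine}
The functor $\Upsilon$ identifies $\QCoh(U)^{\fil,\lf}$ with $\IndCoh(U)^{H,\lf}$. There is an $\bfF^\omega$-linear equivalence
$$\kappa:\IndCoh(\TT U)^{H,\lf}\simeq F\cD(U)^{\lf}$$
and an isomorphism $\res\circ\,\kappa\simeq z^!$, both natural for all maps of smooth affine schemes.
\end{thm}
\begin{proof}
Apply Proposition \ref{reconstruct} to \eqref{four}. The functor $\Upsilon$ is an isomorphism on $\uEnd(\one)$, and Proposition \ref{derham} identifies the two outer algebras over $A[t]$.
\end{proof}

\section{Koszul duality for stacks}

In Section \ref{sec descent} we descend Theorem \ref{affine} to stacks. In Section \ref{sec finite} we give criteria for continuity and compactness, and in Section \ref{sec kd} we deduce Theorem \ref{main}. We write $q:\bT^*_X\to X$ for the projection and $s:X\to\bT^*_X$ for the zero section.

\subsection{Descent}\label{sec descent}

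For $f:X\to Y$, let $f^\natural:\QCoh(\bT^*_Y)^{\Gm}\to\QCoh(\bT^*_X)^{\Gm}$ be $f^*$ followed by restriction of scalars along $\Sym\cT_X\to f^*\Sym\cT_Y$. For affine schemes, this is the pullback of filtered $\cD$-modules at $t=0$.

\begin{prop}\label{descent}
The functors $\wh df^!$ and $f^\natural$ induce equivalences
$$\IndCoh(\hT X)\simeq\lim_{U\to X}\IndCoh(\TT U),\qquad\QCoh(\bT^*_X)^{\Gm}\simeq\lim_{U\to X}\QCoh(\bT^*_U)^{\Gm}.$$
\end{prop}
\begin{proof}
A sheaf for the smooth topology is determined by its values on affine schemes. So it suffices to prove that the left sides satisfy descent along a representable smooth surjection $p:V\to X$. We use the triangle $\cT_{V/X}\to\cT_V\to p^*\cT_X$, in which $\cT_{V/X}$ is a vector bundle.

The triangle shows that
\begin{equation}\label{embedding}
i:\TT V\longrightarrow\TT X\times_XV
\end{equation}
is a base change of the zero section of $\cT_{V/X}$. Hence $\wh dp$ is a surjective closed embedding followed by a smooth surjection. Moreover $X\mapsto\hT X$ takes the \v{C}ech nerve of $p$ to that of $\wh dp$. The first claim follows from Section \ref{indcoh}.

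For the second we apply Section \ref{HA}(b). By flat descent, $p^*$ is conservative on $\QCoh(X)$ and preserves totalizations of $p^*$-split objects. The same then holds for $p^\natural$, because $q_*$ is conservative and preserves limits. The triangle gives $p^*\Sym\cT_X=\Sym\cT_V\otimes_{\Sym\cT_{V/X}}\cO_V$. On underlying sheaves, the right adjoint of $p^\natural$ is therefore
$$N\longmapsto p_*\,\mathcal{H}om_{\Sym\cT_{V/X}}(\cO_V,N).$$
This commutes with arbitrary base change in $X$: both $p_*$ and $\cT_{V/X}$ do, and $\cO_V$ is perfect over $\Sym\cT_{V/X}$.
\end{proof}

Call an object over $X$ locally finite if its pullbacks to all $U$ are. Since $X$ is quasi-compact, this amounts to local finiteness of the graded sheaf $z^!(G/t)$ on the $\Omega$-side, and of $\res M$ on the $\cD$-side. On the special fibers it amounts to local finiteness of $z^!G$, respectively $q_*N$. In each case it can be checked on one atlas.

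\begin{cor}\label{lf}
There are equivalences, natural in $X$,
$$\kappa:\IndCoh(\hT X)^{H,\lf}\simeq F\cD(X)^{\lf},\qquad\kappa_0:\IndCoh(\hT X)^{\Gm,\lf}\simeq\QCoh(\bT^*_X)^{\Gm,\lf}.$$
The first is $\bfF^\omega$-linear, and we have $\res\circ\,\kappa\simeq z^!$, $\ q_*\circ\kappa_0\simeq z^!$ and $\gr\kappa(G)\simeq\kappa_0(G/t)$.
\end{cor}
\begin{proof}
Invariants commute with limits. Take the limit of Theorem \ref{affine} over $U\to X$ to obtain $\kappa$. Then pass to modules over the algebra $k\in\bfF^\omega$ to obtain $\kappa_0$.
\end{proof}

\subsection{Continuous sheaves and compact objects}\label{sec finite}

The following criterion is due to \cite{Chen,CD}. We include a direct proof.

\begin{lemma}\label{continuous}
Let $p:U\to X$ be an atlas. An object $G\in\IndCoh(\hT X)$ is continuous if and only if $\wh dp^!G$ is coherent. In particular, equivariant continuous sheaves are locally finite.
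\end{lemma}
\begin{proof}
Let $G'$ be the pullback of $G$ to the affine derived scheme $W=\TT X\times_XU$. It is supported on $U$, and $\wh dp^!G=i^!G'$ with $i$ as in \eqref{embedding}. After passing to a Zariski cover of $U$, we may assume that $\TT U\subset W$ is the derived zero locus of functions $x_1,\dots,x_r$. Then $i_*i^!G'$ is the Koszul complex of these functions on $G'$. On the other hand, $G'$ is the filtered colimit of the Koszul complexes of $x_1^m,\dots,x_r^m$, and each of these is an iterated extension of copies of $i_*i^!G'$. So $G$ is bounded if and only if $i^!G'$ is. Assume this from now on.

Consider the condition on $N$ that every $\Ext^n_W(N,G')$ be finitely generated over $H^0(\cO_W)$. If $G$ is continuous, or if $i^!G'$ is coherent, it holds for $N=\cO_U$. Conversely, suppose that it holds for $\cO_U$. It then holds on the thick subcategory generated by $\cO_U$, which contains all coherent complexes supported on $U$. As $G'$ is bounded below, it follows by truncation that the $!$-restriction of $G'$ to any closed derived subscheme supported on $U$ has coherent cohomology sheaves. Thus $G$ is continuous and $i^!G'$ is coherent.

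For the last claim, $\Coh(\TT U)^{\Gm}$ is generated as a thick subcategory by the twists of $z_*\omega_U$, and $z^!z_*\omega_U=\Sym\cT_U$ is locally finite.
\end{proof}

\subsubsection{}\label{global trunc} On the $\cD$-side, pullbacks act weight by weight, so they commute with truncation. Passing to the limit over $U\to X$ shows that Lemma \ref{trunc} holds in $F\cD(X)$ and in $\QCoh(X)^{\fil}$, compatibly with $\res$, with $\QCoh(X)$ in place of $E_0$-modules. If $M$ has weights $\geq a$, we obtain
\begin{equation}\label{tower}
\Hom(M,N)=\lim_n\Hom(M,N_{\leq n}),\qquad\Hom(M,N_{\leq n})=0\ \text{ for }n<a.
\end{equation}
An object $N\in F\cD(X)$ of pure weight $n$ is determined by $N_n$. It therefore comes from the object $s_*N_n\tw n$ of the special fiber.

\begin{lemma}\label{compact}
If $M\in F\cD(X)$ has weights bounded below and $\gr M$ is perfect, then $M$ is compact.
\end{lemma}
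\begin{proof}
Let $Q=s^*\gr M$. By adjunction, the fiber of $\Hom(M,N_{\leq n})\to\Hom(M,N_{\leq n-1})$ is $\Hom_X(Q_n,N_n)$. Since $Q$ is perfect on $X\times B\Gm$, each $Q_n$ is compact and almost all of them vanish. By \eqref{tower}, $\Hom(M,-)$ is a finite iterated extension of continuous functors.
\end{proof}

\subsection{Koszul duality}\label{sec kd}

We will twice extend an equivalence in the following way. Suppose that two compactly generated categories have full subcategories containing the compact objects, and that an equivalence between these subcategories matches the compact objects. Then it extends to the whole categories by ind-completion. The extension agrees with the given equivalence, because an object is determined by the functor it represents on compact objects.

\begin{prop}[The special fiber]\label{special}
The functor $\kappa_0$ extends to an equivalence $\IndCoh(\hT X)^{\Gm}\simeq\QCoh(\bT^*_X)^{\Gm}$ which commutes with pullback. It takes $z_*$ to $q^*$, coherent sheaves onto perfect complexes, and continuous sheaves onto coherent complexes.
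\end{prop}
\begin{proof}
Let $F\in\QCoh(X)^{\gr}$ be compact. Then $q^*F$ is locally finite, and so is $z_*F$ by Lemma \ref{continuous}. Since $q_*\kappa_0\simeq z^!$, they corepresent the same functor. Thus $\kappa_0z_*F\simeq q^*F$, compatibly with the units of the adjunctions.

The functors $q_*$ and $z^!$ are continuous and conservative; for $z^!$, conservativity is checked on an atlas. So the $q^*F$ and the $z_*F$ are compact generators. The former generate the thick subcategory of perfect complexes, since these are compact. The latter generate $\Coh(\hT X)^{\Gm}$, as one sees by filtering cohomology sheaves by powers of the ideal of $X$. This gives the extension. It commutes with pullback on compact objects by Corollary \ref{lf}, and hence everywhere.

Let $p:U\to X$ be an atlas. By Lemma \ref{continuous}, $G$ is continuous if and only if $p^\natural\kappa_0G$ is perfect, that is, coherent, on the smooth scheme $\bT^*_U$. Since $\bT^*_X\times_XU\to\bT^*_U$ is a closed embedding, this says that $\kappa_0G$ is coherent.
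\end{proof}

\begin{thm}[The large categories]\label{large}
The functor $\kappa$ induces an $\bfF$-linear equivalence $\IndCoh(\hT X)^{\omega H}\simeq F\cD(X)$, with $\kappa\circ y\simeq\kappa$ on locally finite objects. It fits into the first diagram of Theorem \ref{main}, and commutes with induction and restriction.
\end{thm}
\begin{proof}
By Proposition \ref{special}, $\kappa$ identifies $\Coh(\hT X)^H$ with the thick subcategory of locally finite $M$ for which $\gr M$ is perfect. These objects are compact by Lemma \ref{compact}. We must show that they generate.

Under $\Upsilon$, the category $\Coh(X)^H$ consists of the locally finite $F\in\QCoh(X)^{\fil}$ such that $F/t$ has finitely many weights. Such an $F$ is a finite iterated extension of the modules $((F/t)_n\otimes k[t])\tw n$. So these are exactly the compact objects of $\QCoh(X)^{\fil}$. Given one, put $I=\kappa z_*F$. The unit $F\to z^!z_*F\simeq\res I$ gives a map
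$$\Hom(I,N)\longrightarrow\Hom(F,\res N),\qquad N\in F\cD(X).$$
By Proposition \ref{special}, this unit exhibits $\gr I$ as $q^*(F/t)$. So the map is an isomorphism when $N$ comes from the special fiber, in particular when $N$ is pure. By \eqref{tower}, applied to $I$ and to $F$, it is an isomorphism for every $N$.

Thus $\ind$ exists and $\kappa z_*F\simeq\ind F$. These objects generate because $\res$ is conservative, so we obtain the equivalence. Compatibility with restriction follows by taking right adjoints. The left square of the diagram is obtained by passing to generic fibers. The right square commutes on compact objects by Corollary \ref{lf}, and hence everywhere.
\end{proof}

\begin{thm}[The coherent categories]\label{small}
The equivalences above restrict to the second diagram of Theorem \ref{main}.
\end{thm}
\begin{proof}
The right column is Proposition \ref{special}. An object $M\in F\cD(X)$ is coherent if and only if it is locally finite and $\gr M$ is coherent. Indeed, on an affine chart one implication is clear and the other is Lemma \ref{compact}. This gives the middle column.

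For the left column, we must show that $\un$ identifies $\cD_c(X)$ with the compact objects in the generic fiber of $\Ind(F\cD_c(X))$. Full faithfulness means that
$$\colim_n\Hom(M\tw n,N)\longrightarrow\Hom(\un M,\un N)$$
is an isomorphism for coherent $M$ and $N$. Let $U_\bullet$ be the \v{C}ech nerve of an affine atlas. Each $U_m$ is a smooth algebraic space, so $\gr M|_{U_m}$ is perfect and $M|_{U_m}$ is compact by Lemma \ref{compact}. The map is therefore an isomorphism over each $U_m$. Smooth pullback is t-exact, so the complexes $\Hom_{U_m}(M\tw n,N)$ are bounded below uniformly in $m$ and $n$. Hence totalization commutes with the colimit, which proves the claim.

The essential image is now a thick subcategory. It suffices to show that it contains each coherent $\cD$-module $L$ in degree $0$. The underlying quasi-coherent sheaf of $L$ is the union of its coherent subsheaves \cite[Prop.~15.4]{LM}. Choose one, $F$, which generates $L$ on an affine atlas. Let $M$ be the image of
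$$H^0(\ind(F\otimes k[t]))\longrightarrow L[t^{\pm1}].$$
The source is coherent by the proof of Theorem \ref{large}, so $M$ is coherent. The submodule $\un M\subset L$ contains $F$, and so equals $L$.
\end{proof}

\subsubsection{} It remains to treat pullback, pushforward and singular support. For $f$ proper and schematic, the pushforward $f_*$ of filtered $\cD$-modules is the left adjoint of pullback.

\begin{prop}\label{functorial}
The equivalences commute with pullback along any $f:X\to Y$, and with pushforward if $f$ is proper and schematic.
\end{prop}
\begin{proof}
All the functors are $\bfF$-linear, so it suffices to treat the middle columns. For locally finite objects, and so for continuous ones, compatibility with pullback is Corollary \ref{lf}. In particular $\kappa\circ y\circ\wh df^!\simeq f^*\circ\kappa$ on compact objects, which is the claim for the renormalized categories. Compatibility with composition carries over as well, since continuous functors are determined by their restrictions to locally finite objects.

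Let $f$ be proper and schematic. The map $\hT X\to\hT Y\times_YX$ is a closed embedding, because $\Omega^1_{X/Y}$ is connective. So $\wh df$ is proper. For coherent equivariant sheaves $G$ and $G'$ we have
$$\Hom(\wh df_*G,G')=\Hom(G,\wh df^!G')=\Hom(G,y\,\wh df^!G').$$
Thus the ind-extension of $\wh df_*$ is left adjoint to the renormalized pullback, and $\kappa$ takes it to $f_*$.

Finally we compare $f_*$ with the unrenormalized $\wh df_*$ on a continuous equivariant sheaf $G$. The functor $\wh df_*$ satisfies base change along an affine atlas $V\to Y$. So does $f_*$, as we may check on compact objects using $\kappa$. The pullback of $G$ to the scheme $X\times_YV$ is coherent by Lemma \ref{continuous}. Hence $\wh df_*G$ is continuous, and the adjunction map $f_*\kappa G\to\kappa\,\wh df_*G$ is an isomorphism over $V$. It is therefore an isomorphism.
\end{proof}

\subsubsection{} Singular supports are defined on an atlas, so we may take $X=U$. The singular support of $M\in F\cD_c(U)$ is the support of $\gr M$. On the $\Omega$-side it is the one defined by Arinkin and Gaitsgory \cite{AG}. Here $\Sym\cT_U$ acts on $\IndCoh(\TT U)$ through Hochschild cohomology, compatibly with \'etale pullback. This action identifies $\Sym\cT_U$ with the Yoneda algebra of the generator $P=z_*\omega_U$, and the singular support of $G$ is the support of the module $\Ext^\bullet(P,G)$.

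An object of either generic fiber has singular support in a closed conical subset $\Lambda$ if it lies in the thick subcategory generated by the images of objects with singular support in $\Lambda$. For $\cD$-modules this gives the characteristic variety, by the existence of good filtrations.

\begin{prop}
The equivalences preserve singular support.
\end{prop}
\begin{proof}
It suffices to treat $\kappa_0$. Since $\kappa_0z_*\simeq q^*$, it identifies $\Ext^\bullet(P,G)$ with the cohomology of $\kappa_0G$, up to regrading. The two module structures differ by a graded $A$-algebra automorphism of $\Sym\cT_U$, that is, by an automorphism $\theta_U$ of $\cT_U$. By naturality, $\theta_U$ commutes with \'etale pullback. For $U=\mathbb{A}^n$ it thus commutes with translations and with $GL_n(k)$, so it is a scalar. Every $U$ is locally \'etale over an affine space, so $\theta_U$ is locally a scalar. Scalars preserve conical subsets.
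\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Example: classifying stacks}

Let $X=BK$ for an affine algebraic group $K$ with Lie algebra $\mathfrak{k}$. Then $\hT X=\wh{\mathfrak{k}}/K$, and sheaves on $\bT^*_X$ are $K$-equivariant modules over the exterior algebra $\Sym(\mathfrak{k}[1])$. For a finite-dimensional representation $F$, the compact object $\kappa(z_*F)$ has associated graded $\Sym(\mathfrak{k}[1])\otimes F$.

The dualizing sheaf $\omega$ of $\wh{\mathfrak{k}}/K$ satisfies $z^!\omega=\omega_X$, so $\gr\kappa(\omega)$ is the trivial module $k$. This module is always coherent, and it is perfect only if $\mathfrak{k}=0$. So when $\dim K>0$, the filtered $\cD$-module $\kappa(\omega)$ is coherent but not compact, just as $\omega$ is continuous but not coherent.

\end{document}
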